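\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bC}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oOmega}{\overline\Omega}
\newcommand{\oz}{\overline z}

\title{\bf A formula for flat metrics on the disc\thanks{2020
Mathematics Subject Classification 31C05, 47A56, 47A68, 47B35}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give a short proof of Lempert's theorem that a norm continuous
hermitian metric on a trivial Hilbert bundle over the unit circle has a
unique flat extension to the disc, with values in any unital
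$C^*$--algebra that contains the boundary values. The extension is
written down in terms of the inverse of one Toeplitz operator. Its
boundary behavior is read off from a noncommutative inequality between
harmonic, geometric, and arithmetic means.
\end{abstract}

\section{Introduction}

The classical Dirichlet problem on the disc is solved by a formula: one
writes down Poisson's integral, then checks that it is harmonic and has
the right boundary values. In noncommutative potential theory, as
proposed by Lempert in [L2], hermitian metrics on Hilbert bundles take
the place of functions, and curvature takes the place of the Laplacian.
The Dirichlet problem becomes nonlinear, and Lempert solved it by the
continuity method. In this paper we show that it, too, can be solved by
a formula and a direct check.

Let $(V,\langle\ ,\ \rangle)$ be a complex Hilbert space, separable or
not. We denote by $\End V$ the algebra of bounded operators on $V$, by
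$\GL(V)$ its invertible elements, and by $\End^+V$ the positive ones
among these. Continuity, smoothness, and holomorphy of operator valued
functions always refer to the operator norm. Throughout,
$\Omega=\{z\in\bC\colon |z|<1\}$. A smooth $P\colon\Omega\to\End^+V$
defines a metric $\langle P(z)u,v\rangle$ on the bundle
$\Omega\times V\to\Omega$, whose curvature is
\[
R^P=\overline\partial(P^{-1}\partial P).
\]
Thus $P$ is flat, $R^P=0$, precisely when $P^{-1}P_z$ is holomorphic.
The result to be proved is [L2, Theorem 1.1].

\begin{thm}[Lempert]\label{main}
Every continuous $F\colon\partial\Omega\to\End^+V$ has exactly one
continuous extension $P\colon\oOmega\to\End^+V$ that is smooth and flat
on $\Omega$. There is a holomorphic $H\colon\Omega\to\GL(V)$ such that
$P=H^*H$ on $\Omega$. If a unital $C^*$--subalgebra $\cA\subset\End V$
contains the values of $F$, then it contains the values of $P$ and, for
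a suitable choice of $H$, those of $H$.
\end{thm}

Factorizations $F=H^*H$, valid almost everywhere on the circle, go back
to Wiener and Masani when $\dim V<\infty$, and to Devinatz and Douglas
when $V$ is separable. In finite rank Coifman and Semmes, and Donaldson,
solved Dirichlet problems over more general bases. Lempert's proof of
Theorem \ref{main} first treats H\"older data close to a constant, by
Privalov's theorem and the implicit function theorem. It then reaches
Laurent polynomials by the continuity method, and continuous data by a
passage to the limit; the last two steps rest on a maximum principle for
metrics. When $\cA=\End V$, Rosenblum's operator Fej\'er--Riesz theorem
offers another way to factor the polynomials, but the factor must still
be shown to be invertible, and the passage to the limit remains. Wu
extended the existence and uniqueness of $P$ to bordered Riemann
surfaces, using the continuity method, Schauder estimates, and Lempert's
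results. See [CS,\,De,\,Dn,\,Do,\,L1,\,L2,\,R,\,W,\,WM].

To state the formula, let $T$ be the Toeplitz operator with symbol $F$
on the Hardy space of $V$ valued functions, and $E_z$ evaluation at
$z\in\Omega$. (The definitions are recalled in Section 2.) We write
$\Pi[\Phi]$ for the Poisson integral of a function $\Phi$ on
$\partial\Omega$.

\begin{thm}\label{formula}
On $\Omega$ the extension in Theorem \ref{main} is given by
\begin{equation}\label{eq:formula}
P(z)^{-1}=(1-|z|^2)\,E_zT^{-1}E_z^*,
\end{equation}
and it satisfies
\begin{equation}\label{eq:means}
\Pi[F^{-1}]^{-1}\le P\le\Pi[F].
\end{equation}
\end{thm}

When $\dim V=1$ the solution is $P=\exp\Pi[\log F]$, and
\eqref{eq:means} places a geometric mean between a harmonic and an
arithmetic mean.

We take \eqref{eq:formula} as the definition of $P$. Inequality
\eqref{eq:means} then follows by completing a square, and forces the
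boundary values. The shift invariance of $T$ gives $P^{-1}=GG^*$ with a
holomorphic $G$, and a Neumann series shows that $G$ has values in
$\cA$. These ingredients are classical, and will be credited as they
occur. The simplification comes from their order. Because the estimate
is obtained before the factorization, it also yields the invertibility
of $G$. No family of solutions has to be controlled, and we need neither
the Wold decomposition nor boundary values of $G$ or $H$.

Besides elementary Hilbert space theory and the functional calculus in
$\cA$, we use three standard facts. If $\Phi$ is a continuous function
on the circle with values in a Banach space, then
$\Pi[\Phi](z)\to\Phi(\zeta)$ as $z\to\zeta\in\partial\Omega$; and the
Fej\'er means of $\Phi$ converge uniformly to $\Phi$. Both hold in norm,
with the same proofs as for scalar functions. The third fact is the
maximum principle for real valued subharmonic functions.

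The method is tied to the disc. It does not recover Wu's theorem, and we
do not discuss the H\"older regularity of $H$ proved in
[L2, Theorem 3.7].

\section{Toeplitz operators}

Let $\sigma$ be normalized arc length on $\partial\Omega$, and $L$ the
completion of $C(\partial\Omega,V)$ for the inner product
$\int\langle f,g\rangle\,d\sigma$. The Hardy space $X\subset L$ consists
of the sums $f=\sum_{n\ge0}\zeta^nf_n$, where $f_n\in V$ and
$\sum\|f_n\|^2<\infty$. Define the shift $S\colon X\to X$ and, for
$z\in\Omega$, the evaluation $E_z\colon X\to V$ by
\[
Sf=\zeta f,\qquad E_zf=\sum_{n\ge0}z^nf_n .
\]
Then $E_z^*v=v/(1-\oz\zeta)$. A continuous
$\Phi\colon\partial\Omega\to\End V$ acts on $L$ by multiplication, and
the compression of this operator to $X$ is the Toeplitz operator
$T_\Phi$. Thus
$\langle T_\Phi f,g\rangle=\int\langle\Phi f,g\rangle\,d\sigma$ for
$f,g\in X$, and $\|T_\Phi\|\le\max\|\Phi\|$. Directly from the
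definitions,
\begin{equation}\label{eq:shift}
E_zS=zE_z,\qquad SS^*+E_0^*E_0=\Id,\qquad S^*T_\Phi S=T_\Phi .
\end{equation}
Further, with $J_z=(1-|z|^2)^{1/2}E_z^*$,
\begin{equation}\label{eq:poisson}
J_z^*T_\Phi J_z
=\int\frac{1-|z|^2}{|1-\oz\zeta|^2}\,\Phi(\zeta)\,d\sigma(\zeta)
=\Pi[\Phi](z).
\end{equation}
The case $\Phi\equiv\Id$ shows that $J_z\colon V\to X$ is an isometry.

Now fix a continuous $F\colon\partial\Omega\to\End^+V$ and put $T=T_F$.
By compactness there are $0<a\le b$ such that $a\,\Id\le F\le b\,\Id$.
The same bounds hold for $T$, so $T$ is invertible. Set
\begin{equation}\label{eq:Q}
Q(z)=J_z^*T^{-1}J_z=(1-|z|^2)E_zT^{-1}E_z^*,\qquad z\in\Omega.
\end{equation}
We shall need three properties of $T^{-1}$.

\begin{lem}\label{bounds}
$Q$ takes values in $\End^+V$, and $\Pi[F]^{-1}\le Q\le\Pi[F^{-1}]$.
\end{lem}

\begin{proof}
Let $A$ be a positive invertible operator on a Hilbert space, and $J$ an
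isometry into that space. Then $J^*AJ$ is positive and invertible, and
\begin{equation}\label{eq:choi}
(J^*AJ)^{-1}\le J^*A^{-1}J,
\end{equation}
because the right side minus the left is $Y^*Y$, where
$Y=A^{-1/2}J-A^{1/2}J(J^*AJ)^{-1}$. When $A$ is multiplication by $F$ on
$L$ and $J$ is the inclusion of $X$, this says $T^{-1}\le T_{F^{-1}}$.
Using \eqref{eq:choi} once more, with $A=T$ and $J=J_z$, we obtain
\[
(J_z^*TJ_z)^{-1}\le J_z^*T^{-1}J_z\le J_z^*T_{F^{-1}}J_z .
\]
By \eqref{eq:poisson} this is the claim.
\end{proof}

Inequality \eqref{eq:choi} is a case of Choi's inequality [C]. For
matrices, comparisons between an outer factor and the Poisson integrals
of $F$ and $F^{-1}$ are familiar from the theory of Muckenhoupt weights,
see Treil and Volberg [TV]; there the factorization comes first.

Next let
\[
C=Q(0)=E_0T^{-1}E_0^*\in\End^+V,\qquad
B=T^{-1}E_0^*C^{-1/2}\colon V\to X.
\]

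\begin{lem}\label{identity}
$T^{-1}-ST^{-1}S^*=BB^*$.
\end{lem}

\begin{proof}
Put $D=T^{-1}-BB^*=T^{-1}-T^{-1}E_0^*C^{-1}E_0T^{-1}$. The definition of
$C$ gives $DE_0^*=0$, and so $D=DSS^*$ by \eqref{eq:shift}. Since
$E_0S=0$, we also have $DTS=S$. Hence
\[
S=DTS=DSS^*TS=DST.
\]
Therefore $DS=ST^{-1}$, and $D=DSS^*=ST^{-1}S^*$.
\end{proof}

This is the Schur complement formula for the inverse of a block matrix,
applied to a matrix that is its own lower right corner. In the scalar
case it corresponds to the generating function for $T^{-1}$ found by
Calder\'on, Spitzer, and Widom [CSW]; for finite matrices such identities
are the subject of [KKM]. The use of Toeplitz operators to factor
operator functions is due to Lowdenslager and Rosenblum, and a version
based on Schur complements to Dritschel and Woerdeman, see [DR,\,DW,\,R].

Finally, an operator $A\in\End X$ has matrix entries $A_{mn}\in\End V$,
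$m,n\ge0$, defined by $A(\zeta^nv)=\sum_m\zeta^mA_{mn}v$. They satisfy
$\|A_{mn}\|\le\|A\|$. Suppose a unital $C^*$--subalgebra
$\cA\subset\End V$ contains the values of $F$. Since these are
invertible operators, the unit of $\cA$ is $\Id$.

\begin{lem}\label{entries}
The entries of $T^{-1}$ are in $\cA$.
\end{lem}

\begin{proof}
Consider those $A\in\End X$ whose entries lie in $\cA$ and vanish when
$|m-n|$ is large enough. They form a unital algebra, for an entry of a
product is a finite sum of products of entries. Its norm closure $\cB$
is an algebra whose elements still have entries in $\cA$. If
$\Phi=\sum\Phi_k\zeta^k$ is a Fej\'er mean of $F$, then the entries of
$T_\Phi$ are $\Phi_{m-n}\in\cA$, so $T_\Phi\in\cB$. It follows that
$T\in\cB$. As $\|\Id-T/b\|\le1-a/b<1$,
\[
T^{-1}=b^{-1}\sum_{k\ge0}(\Id-T/b)^k\in\cB.\qedhere
\]
\end{proof}

For matrix functions, a series of this kind was already used by Wiener
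and Masani, in Part II of [WM].

\section{The Dirichlet problem}

We keep $F$, $\cA$, and the notation of Section 2; the choice
$\cA=\End V$ is always allowed. Let $\cA^\times$ be the group of
invertible elements of $\cA$. The next theorem contains
[L2, Theorem 3.1].

\begin{thm}\label{factor}
There is a holomorphic $H\colon\Omega\to\cA^\times$ such that
$H^*H=Q^{-1}$, and $H^*H$ extends continuously to $\oOmega$ with
boundary values $F$. If $K\colon\Omega\to\cA^\times$ is holomorphic and
$K^*K$ also has such an extension, then $K=UH$ with a constant unitary
$U\in\cA$.
\end{thm}

Any such $P=H^*H$ is smooth and flat on $\Omega$, since
\begin{equation}\label{eq:flat}
P^{-1}P_z=H^{-1}H_z
\end{equation}
is holomorphic. Uniqueness, here and in Theorem \ref{main}, will come
from the following lemma. It is a special case of [L2, Lemma 3.2]. We
prove it directly, borrowing Donaldson's device [Dn] of estimating the
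ratio of two metrics together with its inverse.

\begin{lem}\label{unique}
Suppose $P,P_1\colon\oOmega\to\End^+V$ are continuous and agree on
$\partial\Omega$. If on $\Omega$ the function $P_1$ is $C^2$ and flat,
and $P=H^*H$ with a holomorphic $H\colon\Omega\to\GL(V)$, then $P_1=P$.
\end{lem}

\begin{proof}
Let $G=H^{-1}$ and $M=G^*P_1G$. Since $GG^*=P^{-1}$, the function $G$ is
bounded, and so $M=\Id+G^*(P_1-P)G$ tends to $\Id$ at $\partial\Omega$.
The function
\[
\Gamma=M^{-1}M_z=G^{-1}\big(P_1^{-1}(P_1)_z\big)G+G^{-1}G_z
\]
is holomorphic. We have $M_z=M\Gamma$ and $(M^{-1})_z=-\Gamma M^{-1}$,
and by taking adjoints, $M_{\oz}=\Gamma^*M$ and
$(M^{-1})_{\oz}=-M^{-1}\Gamma^*$. Hence
\[
M_{z\oz}=\Gamma^*M\Gamma\ge0,\qquad
(M^{-1})_{z\oz}=\Gamma M^{-1}\Gamma^*\ge0 .
\]
Thus for $v\in V$ both $\langle Mv,v\rangle$ and
$\langle M^{-1}v,v\rangle$ are subharmonic, with boundary value
$\|v\|^2$. The maximum principle gives $M\le\Id$ and $M^{-1}\le\Id$.
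Therefore $M=\Id$, which means $P_1=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Define
\[
G(z)=E_zB=\sum_{m\ge0}z^m\,(T^{-1})_{m0}\,C^{-1/2},\qquad z\in\Omega .
\]
The coefficients of this series are bounded. By Lemma \ref{entries} they
lie in $\cA$, as $C=(T^{-1})_{00}$. So $G\colon\Omega\to\cA$ is
holomorphic, and $G(0)=C^{1/2}$. Lemma \ref{identity} and $E_zS=zE_z$
give
\[
G(z)G(z)^*=E_z(T^{-1}-ST^{-1}S^*)E_z^*=(1-|z|^2)E_zT^{-1}E_z^*=Q(z).
\]

By Lemma \ref{bounds} we can form $H=G^*Q^{-1}\colon\Omega\to\cA$, and
then $GH=\Id$. It follows that $HG=G^*Q^{-1}G$ is a self adjoint
idempotent, so that $\|\Id-HG\|$ can only be $0$ or $1$. This norm is
continuous on $\Omega$ and vanishes at $z=0$, hence everywhere. Thus
$H=G^{-1}$ is holomorphic with values in $\cA^\times$, and
$H^*H=(GG^*)^{-1}=Q^{-1}$.

As $z\to\zeta\in\partial\Omega$, both bounds for $Q(z)$ in Lemma
\ref{bounds} tend to $F(\zeta)^{-1}$ in norm. So does $Q(z)$, since self
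adjoint operators $A_1\le A\le A_2$ satisfy
$\|A\|\le\max(\|A_1\|,\|A_2\|)$. Therefore $H(z)^*H(z)\to F(\zeta)$ in
norm, as required.

If $K$ is another solution, then $K^*K$ is flat by \eqref{eq:flat}, and
equals $H^*H$ by Lemma \ref{unique}. So the holomorphic function
$U=KH^{-1}\colon\Omega\to\cA^\times$ has unitary values. Then
$U^*=U^{-1}$ is holomorphic as well as antiholomorphic, and $U$ is
constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{formula}]
With $H$ as in Theorem \ref{factor}, let $P=H^*H$ on $\Omega$ and $P=F$
on $\partial\Omega$. This is a continuous function with values in
$\cA\cap\End^+V$, smooth and flat on $\Omega$ by \eqref{eq:flat}. Lemma
\ref{unique} shows that there is no other solution. Formula
\eqref{eq:formula} is $P^{-1}=Q$, and \eqref{eq:means} follows from
Lemma \ref{bounds}, because inversion reverses order in $\End^+V$.
\end{proof}

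\end{document}
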